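\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30mm,right=25mm,bottom=30mm,left=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\PO}{\mathrm{P}\Omega}
\newcommand{\A}{\mathrm{A}}
\newcommand{\SSS}{\mathrm{S}}
\newcommand{\Cen}{\mathbf{C}}
\newcommand{\Nor}{\mathbf{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\bG}{\overline{G}}
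\newcommand{\bM}{\overline{M}}
\newcommand{\bC}{\overline{\mathcal{C}}}
\newcommand{\Atlas}{\textsf{Atlas}}

\begin{document}
\title[Primitive characters with one class of zeros]{Primitive Characters with One Class of Zeros:\\ a Short Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Madanha's classification of the finite non-solvable groups having a faithful primitive irreducible character $\chi$ whose zeros form one conjugacy class. The proof rests on a counting argument for the character $\chi\overline{\chi}-1$. It also shows that the list has to be enlarged by the sharply $3$-transitive groups $\mathrm{M}(q)$, $q>9$, and by the group $11^{1+2}{:}\SL_2(5)$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Burnside, every non-linear irreducible character of a finite group has a zero. The extreme case, where all the zeros are conjugate, was first considered by Zhmud' \cite{Zhm79}. Solvable groups were treated by Dixon and Rahnamai Barghi \cite{DB07} and by Qian \cite{Qia07}, and imprimitive characters by Burness and Tong-Viet \cite{BT15}. Faithful primitive characters of non-solvable groups were classified by Madanha in the two papers \cite{Mad19,Mad20}. Our purpose is to prove his theorem \cite[Theorem 1.2]{Mad20} by a simpler method, in the following corrected form.

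When $q$ is the square of an odd prime power, let $\mathrm{M}(q)$ be the permutation group on the projective line generated by $\PSL_2(q)$ and $t\mapsto \nu t^{\sqrt q}$, where $\nu\in\mathbb{F}_q$ is a non-square. Thus $\mathrm{M}(9)=\mathrm{M}_{10}=\A_6.2_3$. In the group $11^{1+2}{:}\SL_2(5)$ below, the extraspecial subgroup has exponent $11$ and $\SL_2(5)$ acts on it as a subgroup of $\SL_2(11)$.

\begin{theorem}\label{main}
Let $\chi$ be a faithful irreducible character of a finite non-solvable group $G$. Then $\chi$ is primitive and has exactly one conjugacy class of zeros if and only if one of the following holds:
\begin{itemize}
\item[(1)] $G=\PGL_2(q)$ with $q\geq4$, or $G=\mathrm{M}(q)$, and $\chi(1)=q$;
\item[(2)] $G=\PSL_2(5)$ or $\PSL_2(7)$, and $\chi(1)=3$;
\item[(3)] $G=\SL_2(5)$ and $\chi(1)=2$ or $4$;
\item[(4)] $G=3{\cdot}\A_6.2_3$ and $\chi(1)=9$;
\item[(5)] $G=\PSL_2(8){:}3$ and $\chi(1)=7$;
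\item[(6)] $G={}^2\mathrm{B}_2(8){:}3$ and $\chi(1)=14$;
\item[(7)] $G=11^{1+2}{:}\SL_2(5)$ and $\chi(1)=11$.
\end{itemize}
\end{theorem}

The list in \cite{Mad20} is the same, except that it lacks the groups $\mathrm{M}(q)$ with $q>9$ and the group in (7). Both are verified directly in Section \ref{s:final}. Madanha's answer to the question of Dixon and Rahnamai Barghi on simple groups is unaffected:

\begin{corollary}
An irreducible character $\chi$ of a non-abelian simple group $G$ has exactly one class of zeros if and only if $(G,\chi(1))$ is $(\PSL_2(5),3)$, $(\PSL_2(7),3)$ or $(\PSL_2(2^a),2^a)$ with $a\geq2$.
\end{corollary}

The proof in \cite{Mad19,Mad20} goes through the quasisimple groups family by family and looks for a second class of zeros of each character. It uses Lusztig series, vanishing theorems of L\"ubeck and Malle, and character tables computed by machine. We use no result of those two papers. In particular we bypass the intermediate list of quasisimple groups in \cite[Theorem 1.1]{Mad20}. (That list also needs additions: the character of degree $21$ of $\mathrm{M}_{22}$ vanishes only on the two classes of elements of order $7$.)

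Our starting point is that $\psi=\chi\overline{\chi}-1$ has sum zero over $G$, and that, after averaging over Galois conjugates, it is negative only on the class of zeros. So the rest of $G$ can contribute very little to the sum, while integrality forces many of these contributions to be either zero or large. This yields conditions on the \emph{centralizer} of a zero, and these can be tested for all groups of Lie type at once.

Like \cite{Mad20}, we rely on the classification of the finite simple groups, on the theorem of Malle, Navarro and Olsson (Theorem \ref{MNO}), and on published character tables for finitely many groups. The tables are consulted once, in Lemma \ref{tables}. Outside these two places no character theory of groups of Lie type is needed.

Several ingredients are borrowed. Averaging $|\chi(g)|^2$ over Galois conjugates is the method of Burnside, Gallagher and Thompson; see Miller \cite{Mil}. Lemma \ref{trace} is an instance of the auxiliary function method of Smyth \cite{Smy84}. Proposition \ref{reduction} is a shorter version of the reductions in \cite{DB07,Qia07,Mad19}. The use of long cycles and of central commutators to produce zeros follows \cite{MNO00}, and the comparison of a cyclic torus with the outer automorphism group occurs in \cite{BT15,Mad20}.

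\section{Preliminaries}

We begin with the results on finite groups that we quote.

\begin{theorem}[{\cite{MNO00}; see Theorems 3.4 and 5.1 there for the second part}]\label{MNO}
Every non-linear irreducible character of a finite group vanishes on an element of prime power order. If the group is a sporadic simple group or a simple group of Lie type, the element can be chosen of prime order.
\end{theorem}

\begin{theorem}[Zassenhaus \cite{Zas35a,Zas35b}]\label{Zas}
\begin{itemize}
\item[(a)] The finite sharply $3$-transitive groups are $\PGL_2(q)$ and $\mathrm{M}(q)$.
\item[(b)] If a non-solvable subgroup of $\GL_n(p)$ is regular on the non-zero vectors, then $n=2$, $p\in\{11,29,59\}$, and the subgroup is the direct product of $\SL_2(5)$ and a group of scalars of order $1$, $7$, $29$, respectively.
\end{itemize}
\end{theorem}

\begin{lemma}\label{standard}
Let $X$ be a finite group, $\varphi\in\Irr(X)$, and $r$ a prime.
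\begin{itemize}
\item[(a)] If $\varphi(g)\in r\mathbb{Z}$ and $y$ is an $r$-element commuting with $g$, then $|\varphi(gy)|\neq1$.
\item[(b)] The sum of a character of $X$ over the $r$-regular elements is an integer divisible by $|X|_{r'}$. If $\beta$ is an $r$-Brauer character, then $g\mapsto\beta(g_{r'})$ is a generalized character.
\item[(c)] If $r\mid\varphi(1)$ and $y$ is an $r$-element with $\varphi(y)\neq0$, then the mean of the Galois conjugates of $|\varphi(y)|^2$ is at least $2$.
\item[(d)] If $\varphi$ is faithful and $g$ is conjugate to $gz$ with $1\neq z\in Z(X)$, then $\varphi(g)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), $\varphi(gy)\equiv\varphi(g)\equiv0$ modulo any prime ideal above $r$, so $\varphi(gy)$ is not a unit. Part (b) is a standard consequence of Brauer's characterization of characters \cite[Chapter 2]{Nav98}. Part (c) follows from (a) and \cite[Proposition 5]{Mil}. Part (d) holds because $z$ acts as a non-trivial scalar.
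\end{proof}

We next fix notation for a simple group $S$ of Lie type in characteristic $\ell$. We regard $\A_5$, $\A_6$, $\A_8$, $\mathrm{G}_2(2)'$ and ${}^2\mathrm{G}_2(3)'$ as linear or unitary groups, and treat the Tits group separately. Then $S=O^{\ell'}(\GG^F)$, where $\GG$ is a simple algebraic group of adjoint type and $F$ is a Steinberg endomorphism. Let $\GG$ have rank $m$, root system $\Phi$, Weyl group $W$ and Coxeter number $h=|\Phi|/m$, and put $\delta=|\GG^F:S|$. Let $q=\ell^f$ be the parameter of $F$, so that the Suzuki and Ree groups are defined over a field of order $Q=q^2$. Let $H$ be the group of $F$-fixed points of the simply connected cover of $\GG$, so that $S=H/Z(H)$. As usual, $\SL_n^\epsilon$ means $\SL_n$ for $\epsilon=1$ and $\mathrm{SU}_n$ for $\epsilon=-1$. We need four standard facts.

\begin{itemize}
\item[(L1)] \emph{More than half of the unipotent elements of $S$ are regular.} Indeed, there are $q^{|\Phi|}$ unipotent elements, of which $|\GG^F|/q^m$ are regular \cite[6.6.1 and 5.1.9]{Car85}. By the order formula, the proportion is at least $\prod(1-q^{-d_i})\geq1-\sum2^{-d_i}>1/2$, where the $d_i$ are the degrees of $W$.

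\item[(L2)] \emph{A regular element of $\GG$ of prime order $p$ satisfies $p\geq h$.} For $p=\ell$ see \cite{Tes95}. For $p\neq\ell$ the element corresponds to an interior point of the fundamental alcove at which all roots take values in $\frac1p\mathbb{Z}$. Evaluating the highest root there gives $(h-1)/p<1$.

\item[(L3)] Suppose $Z(H)\neq1$. Let $\omega_1,\dots,\omega_m$ be the fundamental weights, $\rho$ the permutation of the indices induced by $F$, and $\tau_i$ the trace function of the module with highest weight $\omega_i$. \emph{Then $(\tau_1,\dots,\tau_m)$ is a bijection from the semisimple classes of $H$ to the tuples $(a_i)$ over $\overline{\mathbb{F}}_\ell$ with $a_{\rho(i)}=a_i^q$.} See \cite[\S6]{Ste65} and \cite[\S3.7]{Car85}. For $z\in Z(H)$ we have $\tau_i(sz)=\omega_i(z)\tau_i(s)$. We write $\mathcal{O}$ for the class on which all the $\tau_i$ vanish. It is stable under multiplication by $Z(H)$, and its image in $S$ is stable under $\Aut(S)$. In $\SL^\epsilon_n(q)$ its characteristic polynomial is $X^n+(-1)^n$.

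\item[(L4)] \emph{A perfect central extension of $S$ by a group of prime order $p$ is a quotient of $H$, unless $p=\ell$ and $S$ is one of}
\begin{gather*}
\PSL_2(4),\ \PSL_2(9),\ \PSL_3(2),\ \PSL_3(4),\ \PSL_4(2),\ \PSU_4(2),\ \PSU_4(3),\ \PSU_6(2),\\
\PSp_6(2),\ \Omega_7(3),\ \PO_8^+(2),\ \mathrm{G}_2(3),\ \mathrm{G}_2(4),\ \mathrm{F}_4(2),\ {}^2\mathrm{E}_6(2),\ {}^2\mathrm{B}_2(8).
\end{gather*}
See \cite[\S24.2]{MT11}.
\end{itemize}

We close the section with a lemma on algebraic integers.

\begin{lemma}\label{trace}
Let $a\neq1$ be a totally positive algebraic integer with conjugates $a_1,\dots,a_n$. Then $\sum_i\max(1-a_i,0)<\sum_i(a_i-1)$.
\end{lemma}

\begin{proof}
For real $t>0$ with $t\neq1$ we have
\[
\max(1-t,0)<t-1-\log\bigl(t\,|t-1|\bigr).
\]
Indeed, the difference of the two sides is convex on $(0,1)$ and on $(1,\infty)$. Its minima are at $1-1/\sqrt2$ and $(3+\sqrt5)/2$, and both exceed $0.15$. Now sum over $t=a_i$, and note that $\prod a_i|a_i-1|$ is a positive integer.
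\end{proof}

\section{The centralizer of a zero}

From now on we work under the following hypothesis:
\begin{equation}\label{star}\tag{$\star$}
\begin{gathered}
\text{\emph{$G$ is non-solvable, $\chi\in\Irr(G)$ is faithful and primitive,}}\\
\text{\emph{and the zeros of $\chi$ form a single class $\CC=x^G$.}}
\end{gathered}
\end{equation}
By Theorem \ref{MNO}, $x$ is a $p$-element for some prime $p$. Since $\chi(x)\equiv\chi(1)$ modulo a prime ideal above $p$, we have $p\mid\chi(1)$. Let $Z=Z(G)$, a cyclic group, and use bars for images in $\bG=G/Z$. Note that $\CC Z=\CC$. Put
\[
c=|\Cen_{\bG}(\bar x)|,\qquad \psi=\chi\overline{\chi}-1,\qquad E(K)=\sum_{g\in K}\psi(g)\quad(K\subseteq\bG),
\]
where $\psi$ is viewed as a character of $\bG$.

\subsection{A counting argument}
Since $E(\bG)=0$ and $\psi=-1$ on $\bC$, we have
\begin{equation}\label{total}
E(\bG\setminus\bC)=|\bC|=|\bG|/c.
\end{equation}
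Call a union of classes \emph{rational} if, together with $g$, it contains every generator of $\langle g\rangle$. The set $\bC$ is rational. For $g\notin\bC$, the values of $\psi+1$ on the generators of $\langle g\rangle$ are the conjugates of a totally positive algebraic integer, each taken equally often. Lemma \ref{trace} therefore gives
\begin{equation}\label{positive}
\begin{gathered}
E(K)\geq0\ \text{ for every rational set }K\subseteq\bG\setminus\bC,\\
\text{with equality only if $\psi$ vanishes on $K$.}
\end{gathered}
\end{equation}
As $\psi(1)>0$, it also gives $\sum_{g\notin\bC}\max(-\psi(g),0)<|\bC|$. Adding \eqref{total}, we obtain
\begin{equation}\label{pospart}
\sum_{g\in\bG}\max(\psi(g),0)<2|\bG|/c.
\end{equation}

\begin{lemma}\label{key}
Let $\theta$ be a generalized character of $\bG$ with $\theta(\bar x)=0$. Suppose that $0\leq\theta(g)\leq c/2$ whenever $\psi(g)\neq0$. Then $\theta\psi=0$.
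\end{lemma}

\begin{proof}
Each Galois conjugate $\psi^\sigma$ has the same support as $\psi$ and satisfies \eqref{pospart}. Hence the integer $[\psi^\sigma,\theta]$ is less than $1$, and so $[\sum_\sigma\psi^\sigma,\theta]\leq0$. But by Lemma \ref{trace}, $\sum_\sigma\psi^\sigma(g)>0$ whenever $g\notin\bC$ and $\psi(g)\neq0$. Thus $\theta(g)=0$ for all such $g$.
\end{proof}

\begin{lemma}\label{cent}
Assume \eqref{star}. Then:
\begin{itemize}
\item[(a)] $|Z|=1$ or $p$;
\item[(b)] $\Cen_{\bG}(\bar x)$ is a $p$-group;
\item[(c)] $\bC$ contains more than half of the $p$-elements of $\bG$;
\item[(d)] if $c=|\bG|_p$, then $\bC$ contains every non-trivial $p$-element of $\bG$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $Z=\langle z\rangle$. Then $xz=x^y$ for some $y\in G$. If $z^p\neq1$, then conjugation by $x$ multiplies each of $y$ and $y^p$ by a non-trivial central element. So both lie in $\CC$ by Lemma \ref{standard}(d). This is impossible, because a non-trivial $p$-element is not conjugate to its $p$-th power.

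(b) Otherwise, as $Z$ is a $p$-group, $x$ commutes with an element $y$ of prime order $r\neq p$. Let $g=\bar x\bar y$. Then $g\notin\bC$, and $\psi(g)\neq0$ by Lemma \ref{standard}(a). Let $K$ be the smallest rational set containing $g$. All classes in $K$ have the same size, and this size is at least $|\bC|$ because $\bar x$ is a power of $g$. The sum of $\psi$ over representatives of these classes is a rational integer, and it is positive by \eqref{positive}. Hence $E(K\cup\{1\})>|\bC|$, contrary to \eqref{total} and \eqref{positive}.

(c) Let $K$ be the set of $p$-elements outside $\bC$. Lemma \ref{standard}(c) and $\psi(1)\geq3$ give $|K|<E(K)\leq|\bC|$.

(d) Let $K$ be the set of $p$-regular elements. By Lemma \ref{standard}(b) and \eqref{positive}, $E(K)$ is a positive multiple of $|\bG|_{p'}=|\bC|$. So by \eqref{total} and \eqref{positive}, $\psi$ vanishes outside $K\cup\bC$. On the other hand, $\psi$ vanishes at no $p$-element, by Lemma \ref{standard}(a).
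\end{proof}

\subsection{Reduction to quasisimple groups}

\begin{proposition}\label{reduction}
Assume \eqref{star} and let $M=\langle\CC\rangle$. Then $Z<M$, the restriction $\chi_M$ is irreducible, $\psi$ vanishes outside $\bM$, the index $|G:M|$ is prime to $\chi(1)$, and $\Cen_{\bG}(\bar x)\leq\bM$. Moreover, either Theorem \ref{main}(7) holds, or $M$ is quasisimple and $\bG$ is almost simple with socle $\bM$.
\end{proposition}

\begin{proof}
We have $Z<M$ since $\CC Z=\CC$. The numbers $E(\bM)=|\bM|([\chi_M,\chi_M]-1)$ and $E(\bG\setminus\bM)$ are non-negative and have sum zero. So $\chi_M$ is irreducible, whence $Z(M)=Z$, and $\psi$ vanishes outside $\bM$. By Lemma \ref{standard}(a), $M$ contains all $r$-elements of $G$ for each prime $r$ dividing $\chi(1)$. Together with Lemma \ref{cent}(b), this proves the first assertion.

Let $N$ be a non-central normal subgroup. By primitivity, $\chi_N$ is a multiple of one irreducible character, which is non-linear and so has a zero. Thus $M\leq N$, and $\bM$ is the unique minimal normal subgroup of $\bG$.

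Suppose that $\bM$ is abelian. Then $\CC=M\setminus Z$ by Lemma \ref{standard}(d), and $M$ is an extraspecial $p$-group by Lemma \ref{cent}(a). The non-solvable group $G/M$ is regular on the non-zero vectors of $\bM$ and preserves the commutator form. Scalars of order $7$ or $29$ do not preserve this form, so Theorem \ref{Zas}(b) gives $|M|=11^3$ and $G/M\cong\SL_2(5)$. All non-central elements of $M$ have the same order, so $M$ has exponent $11$. The Schur--Zassenhaus theorem now gives (7).

Suppose that $\bM$ is non-abelian. Then $M=M'$ is a central product of quasisimple groups $M_1,\dots,M_k$ permuted by $G$, and $\chi(g_1\cdots g_k)=\prod\varphi_i(g_i)$ with $\varphi_i\in\Irr(M_i)$ non-linear. If $k>1$, choose a zero $g_1$ of $\varphi_1$ and a non-central $g_2\in M_2$. Then $g_1$ and $g_1g_2$ are non-conjugate zeros of $\chi$. Hence $k=1$.
\end{proof}

\section{The quasisimple normal subgroup}\label{s:quasi}

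In this section \eqref{star} holds and $S=\bM$ is a non-abelian simple group. By Proposition \ref{reduction}, $p\nmid|\bG:S|$, and $\bC$ is the union of exactly $|\bG:S|$ classes of $S$.

\subsection{Alternating groups}

\begin{proposition}\label{alt}
$S$ is not isomorphic to $\A_n$ with $n\geq9$.
\end{proposition}

\begin{proof}
It suffices to find zeros of two cycle types. If $Z\neq1$, then $M=2{\cdot}\A_n$. The lifts of $(12)(34)$ and of $(12)(34)(567)$ anticommute with those of $(13)(24)$, so Lemma \ref{standard}(d) applies.

Let $Z=1$, and let $\chi_S$ be a constituent of the character $\chi^\lambda$ of $\SSS_n$. By the formulas for the characters of $\A_n$, every even zero of $\chi^\lambda$ is a zero of $\chi$. By the Murnaghan--Nakayama rule, if $\lambda$ has no hook of length $j$, then $\chi^\lambda$ vanishes on all permutations with a $j$-cycle. Consider the even types $(n)$, $(n-2,1^2)$, $(n-3,2,1)$ for $n$ odd, and $(n-1,1)$, $(n-2,2)$, $(n-3,3)$ for $n$ even. At most one of the three consists of zeros, so $\lambda$ has two hooks of length at least $n-3$. Conjugating $\lambda$ if necessary, we may assume that the hook at the node $(1,2)$ is one of them. As $\lambda\neq(n)$, this leaves six partitions.

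If $\lambda=(n-1,1)$ or $(n-2,1^2)$, then $\chi^\lambda$ vanishes on every permutation with exactly one fixed point and no $2$-cycle. We take $(n-4,3,1)$ and $(n-5,4,1)$ for $n$ odd, and $(n-1,1)$ and $(n-7,3^2,1)$ for $n$ even.

If $\lambda=(n-2,2)$, $(n-3,3)$, $(n-3,2,1)$ or $(n-4,2^2)$, put $j=n-3$, $n-5$, $n-4$ or $n-4$, respectively. Then $\lambda$ has no hook of length $n$ or $j$. For $n$ odd we take $(n)$ and any even type with a $j$-cycle. For $n$ even we take $(j,n-j)$ and whichever of $(j,1^{n-j})$ and $(j,2,1^{n-j-2})$ is even.
\end{proof}

\subsection{Groups of Lie type with non-trivial centre}
For the rest of the section $S$ is of Lie type. In the first lemma we allow $Z=1$.

\begin{lemma}\label{typeA}
Suppose that $S=\PSL_n^\epsilon(q)$ with $n\mid q-\epsilon$, and that $\bar x$ is the image of some $s\in\mathcal{O}$. Then $(S,p)$ is $(\PSL_2(5),2)$, $(\PSL_2(7),2)$, $(\PSL_3(4),3)$ or $(\PSU_4(3),2)$.
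\end{lemma}

\begin{proof}
The $S$-class of $\bar x$ is stable under $\Aut(S)$, so $\bG=S$. As $\mathcal{O}Z(H)=\mathcal{O}$, we have $c=|\Cen_H(s)|$. This is the order of a maximal torus, so $c\geq(q-1)^{n-1}$. Let $V$ be the natural module, let $\beta$ be the Brauer character of $S$ on $V\otimes V^*$, and put $\theta(g)=\beta(g_{\ell'})$. Then $0\leq\theta\leq n^2$, $\theta(\bar x)=0$ and $\theta(1)\psi(1)\neq0$. By Lemma \ref{key},
\[
(q-1)^{n-1}\leq c<2n^2.
\]
Since $n\mid q-\epsilon$, the outer inequality leaves only the four stated groups and $\PSU_3(5)$. For the latter $c=36$, which is too large. Finally, $\bar x$ has order $n$, and this determines $p$.
\end{proof}

\begin{proposition}\label{centre}
If $Z\neq1$, then either $p=\ell$ and $S$ is listed in \textup{(L4)}, or $(S,p)$ is listed in Lemma \ref{typeA}.
\end{proposition}

\begin{proof}
By (L4) we may assume that $M$ is a quotient of $H$. Let $z\in Z(H)$ map to a generator of $Z$, and let $I=\{i:\omega_i(z)=1\}$, a $\rho$-stable set. If $s\in H$ is semisimple and $\tau_i(s)=0$ for all $i\notin I$, then $s$ is conjugate to $sz$ by (L3), so its image in $M$ is a zero of $\chi$. This applies to $s\in\mathcal{O}$. The stability properties of $\mathcal{O}$ then show that $\mathcal{O}$ is the full preimage of $\bC$ in $H$. But it also applies to the class with $\tau_i=1$ for $i\in I$ and $\tau_i=0$ otherwise. Hence $I$ is empty.

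In particular, no fundamental weight lies in the root lattice. This happens only in type $A$, so $H=\SL_n^\epsilon(q)$. Here $z$ is a scalar and $\omega_i(z)=z^i$ for $1\leq i<n$. Thus $z$ has order $n$, so $n\mid q-\epsilon$ and Lemma \ref{typeA} applies.
\end{proof}

\subsection{Unipotent zeros}
When $Z=1$, Theorem \ref{MNO} applied to $\chi_S$ shows that $x$ has order $p$.

\begin{proposition}\label{unipotent}
If $Z=1$ and $p=\ell$, then either Theorem \ref{main}(1) holds, or $S$ is $\PSL_3(3)$, $\PSU_3(3)$ or $\PSp_4(5)$.
\end{proposition}

\begin{proof}
Let $U$ be a Sylow $\ell$-subgroup of $S$ containing $x$. It is also a Sylow subgroup of $G$.

Suppose first that $S=\PSL_2(q)$. By Lemma \ref{cent}, $\Cen_G(x)=U$ and $U\setminus\{1\}\subseteq\CC$. So in the action on the projective line, the stabilizer of two points acts regularly on $U\setminus\{1\}$. Thus $G$ is sharply $3$-transitive, and Theorem \ref{Zas}(a) applies. As $\chi$ vanishes on $U\setminus\{1\}$, we have $q\mid\chi(1)$. Also $\chi(1)^2-1=\psi(1)\leq|\CC|=q^2-1$. Hence $\chi(1)=q$.

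Now let $m\geq2$. By (L1) and Lemma \ref{cent}(c), $\CC$ consists of regular unipotent elements. So $\ell\geq h$ by (L2). In particular $S$ is not a Suzuki or Ree group and has no exceptional graph automorphism. Moreover,
\[
c\geq|\Cen_U(x)|\geq|U:U'|\geq q^m.
\]
The group $\Aut(S)$ acts $\mathbb{F}_\ell$-linearly on the $F$-fixed points of the Lie algebra of $\GG$. Let $\beta$ be the Brauer character of $G$ on this module, and put $\theta(g)=\beta(1)-\beta(g_{\ell'})$. The eigenvalues of a semisimple element $s\in S$ are $1$ and the $\alpha(s)^{\ell^j}$, where $\alpha\in\Phi$ and $0\leq j<f$. Therefore $0\leq\theta(g)\leq2f|\Phi|$ for $g\in S$, and $\theta(g)=0$ exactly when $g$ is unipotent.

Unless $S$ is one of the three stated groups, we have $4f|\Phi|\leq q^m$. Indeed, if $m\geq3$, then $\ell\geq5$ and $q^m\geq f\ell^m\geq fh\,5^{m-1}\geq4fhm$. If $m=2$, then $8fh\leq q^2$ fails only for $(h,q)=(3,3)$ and $(4,5)$.

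So Lemma \ref{key} applies, and $\psi$ vanishes on every non-trivial $\ell'$-element of $G$. By Lemma \ref{standard}(a), $\chi(1)$ is a power of $\ell$. Let $1\neq u\in U$ lie in the root subgroup of the highest root. Then $u\in Z(U)$, so $|u^G|$ is prime to $\chi(1)$, and $\chi(u)=0$ by Burnside's theorem \cite[Theorem 3.8]{Isa06}. But $u$ is not regular, a contradiction.
\end{proof}

\subsection{Semisimple zeros}

\begin{proposition}\label{semisimple}
If $Z=1$ and $p\neq\ell$, then $(S,p)$ is listed in Lemma \ref{typeA} or in the last column of Table \ref{tori}.
\end{proposition}

\begin{proof}
By Lemma \ref{cent}(b), $x$ commutes with no non-trivial unipotent element of $S$. So $x$ is regular, and lies in a unique maximal torus $\TT$ of $\GG$. Put $T=\TT^F$. By (L2) we have $p\geq h$, so either $p\nmid|W|$ or $S=\PSL_p^\epsilon(q)$.

Suppose that $S=\PSL_p^\epsilon(q)$ and $p\mid q-\epsilon$. A preimage of $x$ in $H$ has distinct eigenvalues, determinant $1$ and scalar $p$-th power. So it lies in $\mathcal{O}$, and Lemma \ref{typeA} applies.

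In all other cases a Sylow $p$-subgroup $P$ of $S$ lies in a maximal torus. For $p\nmid|W|$ this holds because $P$ normalizes one \cite[II.5.19]{SS70}, and for $\PSL_p^\epsilon(q)$ with $p\nmid q-\epsilon$ it is seen from the natural module. Choose $P$ to contain $x$. Then $P\leq T\cap S\leq\Cen_G(x)$, and these groups are equal by Lemma \ref{cent}(b). By Lemma \ref{cent}(d), all non-trivial elements of $P$ are regular of order $p$. So any root of $\TT$ is injective on $P$, and $|P|=p$.

All generators of $P$ are conjugate in $G$. By the Frattini argument $p-1=w\,|G:S|$, where $w=|\Nor_S(P):P|=|\Nor_{\GG}(\TT)^F:T|$. Since $\GG^F=ST$ and $G\cap T=P$, we have $G\cap\GG^F=S$. Writing $o=|\Out(S)|/\delta$, we conclude that
\begin{equation}\label{arith}
|T|/\delta=p\ \text{ is an odd prime},\qquad p-1\ \text{ divides }\ wo.
\end{equation}

\begin{table}[ht]
\caption{The tori $T$, with $w$ in square brackets, and the solutions of \eqref{arith}. Here $\eta=\pm1$, $\Phi_e$ is the $e$-th cyclotomic polynomial evaluated at $q$, and $f^*$ is $2f$ if $S$ has an exceptional graph automorphism and $f$ otherwise.}\label{tori}
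\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|l|}
\hline
Type & $|T|$ $[w]$ & $o$ & $S$: $p$\\ \hline
$A_1$ & $q\pm1$ $[2]$ & $f$ & $\PSL_2(4)$: $3,5$;\ \ $\PSL_2(5)$, $\PSL_2(7)$: $3$;\\
 & & & $\PSL_2(8)$: $7$;\ \ $\PSL_2(9)$: $5$\\ \hline
$A_{n-1}$, $n\geq3$ & $(q^n-1)/(q-1)$ $[n]$, & $2f$ & $\PSL_3(2)$: $3,7$;\ \ $\PSL_3(4)$: $5,7$;\\
 & $q^{n-1}-1$ $[n-1]$ & & $\PSL_4(2)$: $7$\\ \hline
${}^2A_{n-1}$, $n\geq3$ & $(q^n-(-1)^n)/(q+1)$ $[n]$, & $2f$ & $\PSU_3(3)$, $\PSU_3(5)$: $7$;\ \ $\PSU_3(4)$: $13$;\\
 & $q^{n-1}+(-1)^n$ $[n-1]$ & & $\PSU_3(8)$: $19$;\ \ $\PSU_4(2)$: $5$;\\
 & & & $\PSU_4(3)$: $5,7$;\ \ $\PSU_5(2)$: $11$;\\
 & & & $\PSU_6(2)$: $7,11$\\ \hline
$B_n$, $C_n$ & $q^n\pm1$ $[2n]$ & $f^*$ & $\PSp_4(3)$: $5$;\ \ $\PSp_4(4)$: $17$;\ \ $\PSp_6(2)$: $7$\\ \hline
$D_n^\epsilon$, $n\geq4$ & $q^n-\epsilon$ $[n]$, & $2f$ & $\PO_8^+(2)$: $7$;\ \ $\PO_8^+(3)$: $13$;\\
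 & $(q^{n-1}-\eta)(q-\epsilon\eta)$ $[2n-2]$ & ($D_4^+$: $6f$) & $\PO_{10}^-(2)$: $17$\\ \hline
$G_2$ & $\Phi_3,\ \Phi_6$ $[6]$ & $f^*$ & $\mathrm{G}_2(3)$: $7,13$;\ \ $\mathrm{G}_2(4)$: $13$\\ \hline
${}^3D_4$ & $\Phi_{12}$ $[4]$ & $3f$ & ${}^3\mathrm{D}_4(2)$: $13$\\ \hline
$F_4$ & $\Phi_8$ $[8]$,\ \ $\Phi_{12}$ $[12]$ & $f^*$ & $\mathrm{F}_4(2)$: $13,17$\\ \hline
$E_6$ & $\Phi_1\Phi_2\Phi_8$ $[8]$, $\Phi_9$ $[9]$, $\Phi_3\Phi_{12}$ $[12]$ & $2f$ & none\\ \hline
${}^2E_6$ & $\Phi_1\Phi_2\Phi_8$ $[8]$, $\Phi_{18}$ $[9]$, $\Phi_6\Phi_{12}$ $[12]$ & $2f$ & ${}^2\mathrm{E}_6(2)$: $13,17,19$\\ \hline
$E_7$ & $q^7\pm1$ $[14]$,\ \ $\Phi_1\Phi_9,\ \Phi_2\Phi_{18}$ $[18]$ & $f$ & none\\ \hline
$E_8$ & $\Phi_{15},\ \Phi_{30}$ $[30]$, $\Phi_{20}$ $[20]$, $\Phi_{24}$ $[24]$ & $f$ & none\\ \hline
${}^2B_2$ & $Q-1$ $[2]$,\ \ $Q\pm\sqrt{2Q}+1$ $[4]$ & $2f$ & ${}^2\mathrm{B}_2(8)$: $5,7,13$\\ \hline
${}^2G_2$ & $Q\pm\sqrt{3Q}+1$ $[6]$ & $2f$ & ${}^2\mathrm{G}_2(27)$: $19$\\ \hline
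${}^2F_4$ & $Q^2+Q+1\pm\sqrt{2Q}(Q+1)$ $[12]$ & $2f$ & ${}^2\mathrm{F}_4(8)$: $37$\\ \hline
\end{tabular}
\end{table}

It remains to list the possible tori. For the Suzuki and Ree groups $\delta=1$, and the maximal tori not shown in Table \ref{tori} have composite order. For the other groups, choose a cyclotomic factor $\Phi_e$ of the order polynomial with $p\mid\Phi_e(q)$. As $|\GG^F|_p=p$, this factor occurs only once, and $P$ lies in a Sylow $\Phi_e$-torus \cite[\S25]{MT11}. The centralizer of that torus must be $\TT$, so $e$ is a regular number. By Springer's lists of regular numbers \cite[\S\S5, 6]{Spr74}, $|T|$ and $w$ appear in Table \ref{tori}. In each row $|T|$ is a polynomial of degree $m$ in $q$, whereas \eqref{arith} requires $|T|\leq\delta(wo+1)$ with $w\leq h$ and $o\leq6f$. Substituting the few small values of $q$ and $m$ that this allows gives the last column.
\end{proof}

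\section{Non-solvable groups with a single class of zeros}\label{s:final}

\subsection{The remaining groups}
By the classification of the finite simple groups and Section \ref{s:quasi}, if \eqref{star} holds and we are not in case (1) or (7) of Theorem \ref{main}, then $|Z|\leq p$ and one of the following holds:
\begin{itemize}
\item[(i)] $Z=1$, and $(S,p)$ is in Table \ref{tori} or is one of the three exceptions in Proposition \ref{unipotent};
\item[(ii)] $(S,p)$ is one of the four pairs in Lemma \ref{typeA};
\item[(iii)] $|Z|=p=\ell$ and $S$ is listed in (L4);
\item[(iv)] $S$ is $\A_7$, the Tits group or a sporadic group.
\end{itemize}

\begin{lemma}\label{tables}
In cases \textup{(i)--(iv)}, the pair $(G,\chi)$ occurs in parts \textup{(1)--(6)} of Theorem \ref{main}. Conversely, the characters in parts \textup{(2)--(6)} have exactly one class of zeros.
\end{lemma}

\begin{proof}
This is a finite inspection of published tables. Every character degree of ${}^2\mathrm{F}_4(8)$ divisible by $37$ is also divisible by $19$ or $109$ \cite{CHEVIE}. Such a character has defect zero for a second prime, so this group does not occur.

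For all the other groups, the characters of $M$, their behaviour under automorphisms and their extensions are printed in the \Atlas{} \cite{Atlas}. One needs only the faithful $G$-invariant characters of $M$ whose degree is divisible by $p$ and prime to $|G:M|$. Among these, the ones with a single class of zeros in $G$ are those in (2)--(6) and those in (1) with $q\leq9$.
\end{proof}

For the reader's convenience we indicate how the inspection can be shortened. If $S$ is sporadic and $Z=1$, then $x$ has order $p$, its centralizer is a $p$-group, and it is conjugate in $G$ to all its non-trivial powers. The class lists then leave only
\begin{gather*}
\mathrm{M}_{11}\,(5),\ \mathrm{M}_{12}\,(11),\ \mathrm{M}_{22}\,(5,11),\ \mathrm{M}_{24}\,(11),\ \mathrm{J}_1\,(7,11),\ \mathrm{J}_2\,(7),\ \mathrm{J}_3\,(3,19),\ \mathrm{J}_4\,(23,29),\\
\mathrm{HS}\,(5,7,11),\ \mathrm{McL}\,(5),\ \mathrm{Suz}\,(11,13),\ \mathrm{He}\,(17),\ \mathrm{O'N}\,(7,11,31),\ \mathrm{Co}_2\,(11),\\
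\mathrm{Fi}_{22}\,(13),\ \mathrm{Fi}_{23}\,(17),\ \mathrm{Fi}_{24}'\,(17,29),\ \mathrm{HN}\,(19),\ \mathrm{Th}\,(19),\ \mathbb{M}\,(41),
\end{gather*}
with $p$ in parentheses. Next, $\chi$ cannot have defect zero for a prime $r\neq p$ dividing $|S|$. Finally, if $r\neq p$ divides $\chi(1)$, then \eqref{total} gives $\sum_y(r^2-1)/|\Cen_G(y)|<1/c$, where $y$ runs over representatives of those classes of non-trivial $r$-elements that are rational sets.

In the Monster, for example, $c=41$. The classes $32A$, $32B$, $27B$ and $25A$ have centralizers of orders $128$, $128$, $243$ and $250$, and so exclude $r=2,3,5$. Hence $\chi(1)$ divides $41\cdot7^5\cdot11\cdot13^2$. But the three non-trivial degrees below this number are all divisible by $59$.

\subsection{Proof of the classification}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
We have shown that \eqref{star} implies one of (1)--(7). For the converse we first check that there is only one class of zeros. For (2)--(6) this is part of Lemma \ref{tables}.

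In (1), let $\pi$ be the permutation character on the projective line. Then $\chi$ restricts to the Steinberg character of $\PSL_2(q)$, so it is the product of $\pi-1$ and a linear character. Its zeros are the elements with exactly one fixed point. A point stabilizer is sharply $2$-transitive on the other points, so the zeros that it contains are the non-trivial elements of its Frobenius kernel. These are all conjugate.

In (7), let $M=11^{1+2}$. The group $\SL_2(5)$ has order $120$, prime to $11$, and its elements have determinant $1$. So it is regular on the non-zero vectors of $\bM$, and $M\setminus Z$ is a single class of $G$. The faithful irreducible characters of $M$ have degree $11$, vanish on $M\setminus Z$, and extend to $G$ by coprimality; $\chi$ is such an extension. Coset representatives for $Z$ in $M$ map to a basis of the algebra of $11\times11$ matrices. An element $g\notin M$ acts on this basis monomially by conjugation, and fixes only the line of the identity. Hence $|\chi(g)|^2=1$, and there are no further zeros.

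It remains to prove primitivity. In every case $\chi_M$ is irreducible, where $M$ is the quasisimple or extraspecial normal subgroup. Suppose that $\chi$ is induced from a proper subgroup $K$. Then $Z\leq K$ and $G=KM$, so $(K\cap M)/Z$ is a proper $K$-invariant subgroup of $\bM$ whose index divides $\chi(1)$. In (7) this is impossible, because $G/M$ is irreducible on $\bM$. In (2)--(6) the simple group $\bM$ has no proper subgroup of such an index.

In (1), Galois' theorem on subgroups of small index in $\PSL_2(q)$ gives $|G:K|=q\in\{5,7,11\}$. For $q=7$ and $11$, the group $\PGL_2(q)$ interchanges the two classes of subgroups of index $q$ in $\PSL_2(q)$, so $K$ does not exist. For $q=5$ we have $K=\SSS_4<\SSS_5$. The linear characters of $\SSS_4$ extend to $\SSS_5$, so they induce reducibly. Thus $\chi$ is primitive in all cases.
\end{proof}

\end{document}
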